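\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\firstone}{first1}
\DeclareMathOperator{\lastone}{last1}
\DeclareMathOperator{\lastzero}{last0}
\DeclareMathOperator{\parent}{par}
\newcommand{\A}{\mathbf{A}}
\newcommand{\OS}{\mathcal{OS}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gaps}[1]{\langle #1\rangle}

\title{A simple construction of orientable sequences\\ in $O(1)$-amortized time per bit and linear space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cyclic binary sequence is orientable of order $n$ if its length-$n$ windows, read forwards and backwards, are all different. Gabri\'c and Sawada constructed such sequences of asymptotically optimal length $L_n$ by a successor rule that takes $O(n)$ time per bit and $O(n)$ space. Using concatenation trees, they generated the same sequences in $O(1)$-amortized time per bit and $O(n^2)$ space. We give a short, self-contained proof of this result and reduce the second space bound to $O(n)$. The proof joins the asymmetric necklace classes into two mirror-image trees, so the orientation of a class never has to be controlled. It then observes that the resulting successor rule needs to be evaluated at only $O(2^n/n)$ windows, which are easy to locate.
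\end{abstract}

%=====================================================================
\section{Introduction}
%=====================================================================

Suppose a sensor moves along a circular track of bits and can read $n$ consecutive bits at a time. It can tell where it is and which way it is facing exactly when the length-$n$ windows of the track and their reversals are all distinct. Such a track is called an \emph{orientable sequence} of order $n$, or an $\OS(n)$. The notion comes from work on position sensing by Burns and Mitchell~\cite{BM} and by Dai, Martin, Robshaw, and Wild~\cite{Dai}.

\begin{example}
The windows of length six in the cyclic sequence $001011$ are its six rotations. Their reversals are the six rotations of $001101$. These twelve strings are distinct, so $001011$ is an $\OS(6)$.
\end{example}

The same reasoning applies to any string whose reversal is not one of its rotations; we call such a string \emph{asymmetric}. Let $L_n$ be half the number of asymmetric strings of length $n$. Dai et al.\ proved that an $\OS(n)$ of length $L_n$ exists, which is asymptotically optimal, and asked for a practical construction. Gabri\'c and Sawada~\cite{GS24,GS} found one. We reprove their main result, with $O(n)$ in place of $O(n^2)$ in the last bound.

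\begin{framed}
\noindent{\bf Main result}: For every $n\geq 6$ there is an $\OS(n)$ of length $L_n$ that has a successor rule computable in $O(n)$ time and $O(n)$ space. The same sequence can be generated in $O(1)$-amortized time per bit using $O(n)$ space.
\end{framed}

Two changes shorten the proof. First, an asymmetric cycle and its reversal form a pair, and only one of the two may be used. In~\cite{GS} the lexicographically smaller one is chosen in advance, and a case analysis shows that the chosen cycles can be joined. We join all the asymmetric cycles, by a rule that respects reversal. The result is two mirror-image trees, and either one makes a valid choice.

Second, the amortized bound in~\cite{GS} rests on an analysis of periodic nodes, an algorithm for listing the children of a node, a bound on the height of the tree, and the main theorem on concatenation trees~\cite{concat}. We need none of these. We run the successor rule itself and skip the stretches where it can only rotate the window. The only outside result we use is that the least rotation of a string can be found in linear time~\cite{Booth}.

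\medskip
\noindent{\bf Outline.}
Section~\ref{sec:prelim} fixes notation, estimates $L_n$, and recalls cycle joining. Section~\ref{sec:parent} gives the parent rule and the successor rule. Section~\ref{sec:fast} proves the amortized bound, and Section~\ref{sec:end} closes with two questions.

\subsection{Related work}

The closest work is~\cite{GS24,GS}. Our root, our three bit flips, and the order in which the flips are tried are all taken from there; what differs is the test for accepting a flip. As a consequence, our sequences have the same length as theirs but need not have the same windows (Example~\ref{ex:flip}). Our speed-up also applies to their own sequences (Remark~\ref{rem:theirs}). The plan of joining one cycle from each asymmetric pair is due to Dai et al.~\cite{Dai}, and we claim no priority for any part of the argument as a proof of existence.

Avoiding most evaluations of a successor rule is a known idea for de Bruijn sequences. Sawada, Williams, and Wong~\cite{SWW} implement one such rule in $O(1)$-amortized time per bit, and Amram and Rubin~\cite{AR} advance another by many symbols at once.

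Mitchell and Wild~\cite{MW} construct binary orientable sequences recursively, with lengths that are not asymptotically optimal. Asymptotically optimal constructions over larger alphabets appear in~\cite{GSk,MW26}. Mitchell~\cite{M26} reports the maximum binary lengths for $n\leq 16$, found by integer programming.

%=====================================================================
\section{Preliminaries}\label{sec:prelim}
%=====================================================================

All strings are binary and $n\geq 6$. We write $\alpha^R$ for the reversal of $\alpha$ and $\overline{a}$ for the complement of a bit $a$. The \emph{weight} of a string is its number of $1$s. A \emph{run} of $0$s is a maximal nonempty block of consecutive $0$s; a \emph{cyclic run} is a run of the string read cyclically.

The \emph{necklace class} $[\alpha]$ is the set of rotations of $\alpha$. The string $\alpha$ and its class are \emph{symmetric} if $\alpha^R\in[\alpha]$, and \emph{asymmetric} otherwise. The \emph{bracelet} of $\alpha$ is the lexicographically least string in $[\alpha]\cup[\alpha^R]$. Let $\A(n)$ be the set of asymmetric bracelets of length $n$. Each asymmetric class of length-$n$ strings therefore appears exactly once among the classes $[\beta]$ and $[\beta^R]$ with $\beta\in\A(n)$.

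Booth's algorithm~\cite{Booth} finds the lexicographically least rotation of a length-$n$ string in $O(n)$ time and space. Running it on $\alpha$ and on $\alpha^R$ gives the bracelet of $\alpha$ and decides whether $\alpha$ is symmetric. As usual, an integer of $O(\log n)$ bits takes unit space, and an operation on it takes unit time.

We describe a string that ends in $1$ by its list of \emph{gaps}:
\[
\gaps{g_0,g_1,\ldots,g_m}=0^{g_0}1\,0^{g_1}1\cdots 0^{g_m}1,\qquad g_i\geq 0.
\]
Its rotations that end in $1$ correspond to the cyclic shifts of the list, and its reversal is a rotation of $\gaps{g_0,g_m,\ldots,g_1}$. Hence
\begin{equation}\label{eq:sym}
\gaps{g_0,\ldots,g_m}\text{ is symmetric}\iff (g_0,g_m,\ldots,g_1)\text{ is a cyclic shift of }(g_0,g_1,\ldots,g_m).
\end{equation}

\begin{lemma}\label{lem:pal}
If $(g_1,\ldots,g_m)$ is a palindrome, then $\gaps{g_0,\ldots,g_m}$ is symmetric. The converse holds when $g_0$ is strictly larger than every other gap.
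\end{lemma}
\begin{proof}
Both claims follow from~\eqref{eq:sym}. For the second, only the trivial shift can begin with $g_0$.
\end{proof}

A bracelet $\beta\in\A(n)$ is not constant, so as a least rotation it begins with a longest cyclic run of $0$s and ends in $1$. Write $\beta=\gaps{g_0,\ldots,g_m}$. By Lemma~\ref{lem:pal}, $(g_1,\ldots,g_m)$ is not a palindrome, so $m\geq2$ and $\beta$ has at least two runs of $0$s. Also $\beta\leq\gaps{g_0,g_m,\ldots,g_1}$, since $\beta$ is a bracelet. Thus
\begin{equation}\label{eq:brace}
g_0=\max_i g_i\qquad\text{and}\qquad g_1\geq g_m .
\end{equation}

\subsection{Bounds on $L_n$}

By definition $L_n=\sum_{\beta\in\A(n)}|[\beta]|$, which is the quantity used in~\cite{GS}. A symmetric string is fixed by one of the $n$ reflections of its cycle of positions, and each reflection fixes at most $2^{n/2+1}$ strings. Therefore
\begin{equation}\label{eq:L}
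L_n\geq 2^{n-1}-n2^{n/2}.
\end{equation}
No $\OS(n)$ is longer than $2^{n-1}$, so the length $L_n$ is asymptotically optimal.

\subsection{Cycle joining}

A \emph{universal cycle} for a set of length-$n$ strings is a cyclic sequence whose length-$n$ windows are the strings of the set, each occurring once. Its \emph{successor rule} maps each window to the bit that follows it.

A \emph{cycle-joining forest} is a forest whose nodes are distinct necklace classes of length-$n$ strings, in which each edge has a \emph{label} $v$ of length $n-1$ and joins $[0v]$ to $[1v]$. The next lemma is classical; we include its proof for completeness.

\begin{lemma}\label{lem:join}
Given a cycle-joining forest, define for each bit $a$ and each string $v$ of length $n-1$
\[
f(av)=\begin{cases}\overline a&\text{if $v$ is a label;}\\ a&\text{otherwise.}\end{cases}
\]
For each tree of the forest, $f$ is the successor rule of a universal cycle for the union of its nodes.
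\end{lemma}
\begin{proof}
The cycles of the permutation $av\mapsto va$ are the necklace classes. Take the edges one at a time, and for the edge labeled $v$ exchange the images of $0v$ and $1v$. In a forest, the ends of this edge are not connected by earlier edges. So $0v$ and $1v$ lie on different cycles, and the exchange merges those cycles. A label determines the ends of its edge, so no label is used twice. The final permutation is therefore $av\mapsto v\,f(av)$, and the strings of each tree form one of its cycles. The first bits of the strings along that cycle spell the universal cycle.
\end{proof}

%=====================================================================
\section{A cycle-joining construction from two mirror-image trees}\label{sec:parent}
%=====================================================================

Let $r_n=0^{n-4}1011=\gaps{n-4,1,0}$. It lies in $\A(n)$ because $n-4>1>0$. For $\beta\in\A(n)$, let $\firstone(\beta)$, $\lastone(\beta)$, and $\lastzero(\beta)$ be the strings obtained by flipping the first $1$, the last $1$, and the last $0$ of $\beta$, respectively. We do not require these strings to be bracelets.

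\begin{framed}
\noindent{\bf Parent rule.} For $\beta=b_1\cdots b_n\in\A(n)\setminus\{r_n\}$, let $\parent(\beta)$ be the first asymmetric string in the list
\[
\firstone(\beta),\quad \lastone(\beta),\quad \lastzero(\beta).
\]
If $p$ is the position that is flipped, let $\lambda(\beta)=b_{p+1}\cdots b_nb_1\cdots b_{p-1}$.
\end{framed}

Let $\F_n$ be the directed graph whose nodes are all the asymmetric necklace classes, with two edges for each $\beta\in\A(n)\setminus\{r_n\}$:
\[
[\beta]\to[\parent(\beta)]\ \text{ labeled }\lambda(\beta),
\qquad\quad
[\beta^R]\to[\parent(\beta)^R]\ \text{ labeled }\lambda(\beta)^R .
\]
In both cases the ends of an edge labeled $v$ are $[0v]$ and $[1v]$, in some order.

\begin{theorem}\label{thm:forest}
The graph $\F_n$ is a cycle-joining forest with exactly two trees, rooted at $[r_n]$ and $[r_n^R]$. Reversal exchanges the two trees.
\end{theorem}

We first show that the parent rule is well defined.

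\begin{lemma}\label{lem:parent}
Let $\beta\in\A(n)\setminus\{r_n\}$. If $\firstone(\beta)$ and $\lastone(\beta)$ are both symmetric, then $\lastzero(\beta)$ is asymmetric.
\end{lemma}
\begin{proof}
Write $\beta=\gaps{g_0,\ldots,g_m}$. Up to rotation,
\begin{equation}\label{eq:flips}
\firstone(\beta)=\gaps{g_0+g_1+1,\,g_2,\ldots,g_m},\qquad
\lastone(\beta)=\gaps{g_0+g_m+1,\,g_1,\ldots,g_{m-1}}.
\end{equation}
In each list the first gap is strictly the largest, by~\eqref{eq:brace}. So $(g_1,\ldots,g_{m-1})$ and $(g_2,\ldots,g_m)$ are palindromes by Lemma~\ref{lem:pal}, which gives $g_i=g_{m-i}=g_{i+2}$ for $1\leq i\leq m-2$. Thus $(g_1,\ldots,g_m)$ has the form $(s,t,s,t,\ldots)$. It is not a palindrome, so $m$ is even and $s\neq t$. Now~\eqref{eq:brace} gives $g_0\geq s>t$. If $g_0=s$, then $(g_0,g_m,\ldots,g_1)=(g_1,\ldots,g_m,g_0)$, and $\beta$ is symmetric by~\eqref{eq:sym}. Hence
\[
\beta=\gaps{g_0,s,t,\ldots,s,t}\qquad\text{with }g_0>s>t\geq0 .
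\]
In particular, $\beta$ begins with $0^{g_0}10$. This prefix does not contain the last $0$ of $\beta$, for otherwise $\beta=\gaps{g_0,1,0}=r_n$. So $\lastzero(\beta)$ begins with $0^{g_0}10$ and ends with $11$. Its first gap is still strictly the largest, its second gap is positive, and its last gap is zero. By Lemma~\ref{lem:pal}, it is asymmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
By Lemma~\ref{lem:parent}, every node has exactly one outgoing edge, except $[r_n]$ and $[r_n^R]$, which have none. Assign to each node the pair
\[
(\text{length of a longest cyclic run of $0$s},\ \text{weight}),
\]
which is unchanged by rotation and reversal. By~\eqref{eq:flips}, $\firstone$ and $\lastone$ increase the first entry. Since a bracelet in $\A(n)$ has at least two runs of $0$s, $\lastzero$ leaves its leading run intact; it therefore keeps the first entry and increases the second. So the pair increases lexicographically along every edge, and the path leaving any node ends at $[r_n]$ or $[r_n^R]$. Thus $\F_n$ consists of two trees with these roots. Reversal maps edges to edges and exchanges the roots, so it exchanges the trees.
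\end{proof}

\begin{example}\label{ex:flip}
For $n=10$, take the bracelet $\beta=0001001101$. Then $\parent(\beta)=\firstone(\beta)=0000001101$, which is a rotation of $r_{10}^R$. So $[\beta]$ belongs to the tree of $[r_{10}^R]$, and the tree of $[r_{10}]$ contains $[\beta^R]$ instead. The rule in~\cite{GS} rejects this flip because $0000001101$ is not a bracelet.
\end{example}

\subsection{A successor rule}

We can recognize a label of $\F_n$ without knowing which tree it belongs to.

\begin{framed}
\noindent{\bf Successor rule $h$.} Given a bit $a$ and a string $v$ of length $n-1$, compute the bracelets of $0v$ and $1v$. Let
\[
h(av)=\begin{cases}
\overline a&\text{if one of them, $\beta$, lies in $\A(n)\setminus\{r_n\}$ and has $\lambda(\beta)\in\{v,v^R\}$;}\\
a&\text{otherwise.}
\end{cases}
\]
\end{framed}

\begin{theorem}\label{thm:succ}
For $n\geq6$, the rule $h$, started at $r_n$, generates an $\OS(n)$ of length $L_n$ in $O(n)$ time per bit using $O(n)$ space.
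\end{theorem}
\begin{proof}
The labels of $\F_n$ are the strings $\lambda(\beta)$ and their reversals. If $\lambda(\beta)\in\{v,v^R\}$, then $\beta$ is the bracelet of $0v$ or of $1v$. So $h(av)=\overline a$ exactly when $v$ is a label. By Lemma~\ref{lem:join}, $h$ generates a universal cycle for the strings in the tree of $[r_n]$. By Theorem~\ref{thm:forest}, this tree contains exactly one of $\alpha$ and $\alpha^R$ for each asymmetric string $\alpha$, and it contains no symmetric string. The cycle is therefore an $\OS(n)$ of length $L_n$. One evaluation of $h$ takes a constant number of least-rotation computations and string comparisons.
\end{proof}

\begin{example}
For $n=8$ the root is $00001011$, and the other bracelets of $\A(8)$ are as follows.
\[
\begin{array}{c|c|c|c}
\beta&\text{flip}&\parent(\beta)&\lambda(\beta)\\ \hline
00010011&\lastzero&00010111&1100010\\
00010111&\lastone&00010110&0001011\\
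00101011&\firstone&00001011&0101100\\
00101111&\lastone&00101110&0010111\\
00110111&\firstone&00010111&1011100
\end{array}
\]
The rule $h$ produces the following sequence of length $L_8=48$, which agrees with the one in~\cite{GS}:
\[
000010111100101110011011100010011000101100101011 .
\]
\end{example}

%=====================================================================
\section{Skipping ahead in $O(1)$-amortized time per bit}\label{sec:fast}
%=====================================================================

At most windows, $h$ returns the first bit, so the window is simply rotated. We now identify a small set of windows that contains all the exceptions.

Call a length-$n$ string $av$, with first bit $a$, \emph{critical} if $v$ contains a $0$ and the first or the last run of $0$s in $v$ is a longest run of $0$s in $v$. For instance, $av$ is critical for $v=1100010010$, but not for $v=1010001001$.

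\begin{lemma}\label{lem:critical}
If $h(av)\neq a$, then $av$ is critical.
\end{lemma}
\begin{proof}
The condition on $v$ is preserved by reversal, so assume $v=\lambda(\beta)$ with $\beta=\gaps{g_0,\ldots,g_m}$. No run of $0$s in $v$ is longer than $g_0$. If the flipped bit is the first $1$ of $\beta$, then $v$ ends with $0^{g_0}$. If it is the last $1$ or the last $0$, then $v$ begins with $1^j0^{g_0}$ for some $j\geq0$.
\end{proof}

\begin{lemma}\label{lem:count}
There are at most $2^{n+5}/(n+3)$ critical strings of length $n$.
\end{lemma}
\begin{proof}
Consider the strings $v$ of length $n-1$ whose first run of $0$s is a longest one. Write $v=1^ju$, where $u$ begins with that run, of length $k$ say. Let
\[
w=00\,u\,0\,1^{j+1},
\]
a string of length $n+3$. Its leading run has length at least $k+2$, and each of its other cyclic runs of $0$s has length at most $k+1$. So $w$ has $n+3$ distinct rotations, and any one of them determines $w$. In turn, $w$ determines $j$ and $u$. Hence there are at most $2^{n+3}/(n+3)$ such strings $v$. Multiply by two for the case of the last run, and by two for the bit $a$.
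\end{proof}

\begin{lemma}\label{lem:skip}
Let $\alpha=a_1\cdots a_n$ be asymmetric. Some rotation $a_{j+1}\cdots a_na_1\cdots a_j$ with $0\leq j<n$ is critical, and the least such $j$ can be found in $O(n)$ time and space.
\end{lemma}
\begin{proof}
The rotation that starts one position before a longest cyclic run of $0$s is critical. To find the least $j$, list the cyclic runs of $0$s of $\alpha$ in order, and mark the two longest, breaking ties arbitrarily. There are at least two runs because $\alpha$ is asymmetric.

For a given $j$, the string $v$ to be tested is obtained by cutting $a_{j+1}$ out of the cycle. Its runs of $0$s are the listed runs, except that if $a_{j+1}=0$, the run containing this bit splits into two possibly empty pieces at the ends of $v$. The first and last runs of $v$ are among these pieces and the nearest intact runs on either side of the cut. A longest run of $v$ is among the pieces and the intact marked runs. So each $j$ is tested in $O(1)$ time as the cut moves around the cycle.
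\end{proof}

Algorithm~\ref{alg:fast} evaluates $h$ only at critical windows.

\begin{algorithm}[h]
\caption{Generating an $\OS(n)$ of length $L_n$. The current window is $\alpha=a_1\cdots a_n$.}\label{alg:fast}
\begin{algorithmic}[1]
\State $\alpha\gets r_n$
\Repeat
  \State \Call{Print}{$a_1$}; \quad $\alpha\gets a_2\cdots a_n\,h(\alpha)$
  \State $j\gets$ the least $j\geq0$ such that $a_{j+1}\cdots a_na_1\cdots a_j$ is critical
  \State \Call{Print}{$a_1\cdots a_j$}; \quad $\alpha\gets a_{j+1}\cdots a_na_1\cdots a_j$
\Until{$\alpha=r_n$}
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:fast}
For $n\geq 6$, Algorithm~\ref{alg:fast} generates the sequence of Theorem~\ref{thm:succ} in $O(1)$-amortized time per bit using $O(n)$ space.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:critical}, $h$ rotates every window that is not critical, so line~5 has the same effect as $j$ applications of $h$. Each iteration thus advances to the next critical window of the sequence and prints the bits it passes. The string $r_n=0\cdot0^{n-5}1011$ is critical, so the loop stops after exactly one period, having made one iteration per critical window.

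An iteration takes $O(n)$ time and space by Theorem~\ref{thm:succ} and Lemma~\ref{lem:skip}, and only $\alpha$ is kept between iterations. By Lemma~\ref{lem:count} there are $O(2^n/n)$ iterations. The total time is $O(2^n)$, which is $O(L_n)$ by~\eqref{eq:L}.
\end{proof}

Theorems~\ref{thm:succ} and~\ref{thm:fast} together prove the main result.

\begin{remark}\label{rem:theirs}
The proof of Lemma~\ref{lem:critical} does not depend on which of the three flips is chosen for a bracelet, so it also applies to the successor rule $g$ of~\cite{GS}. Given the correctness and $O(n)$ cost of $g$ shown there, Algorithm~\ref{alg:fast} with $g$ in place of $h$ generates exactly the cyclic sequences of~\cite{GS} in $O(1)$-amortized time per bit and $O(n)$ space.
\end{remark}

%=====================================================================
\section{Conclusion}\label{sec:end}
%=====================================================================

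A parent rule that respects reversal gives an orientable sequence of length $L_n$ from one lemma on gap lists. A count of critical windows then turns its successor rule into an $O(1)$-amortized algorithm in linear space. Two questions are left by this argument.
\begin{enumerate}
\item Algorithm~\ref{alg:fast} may spend $\Theta(n)$ time between two consecutive bits. Can the same sequence be generated with constant worst-case delay and $O(n)$ space?
\item Do mirror-image trees and critical windows also simplify and speed up the construction of~\cite{GSk} for larger alphabets?
\end{enumerate}

\end{document}
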